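\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bbC{\mathbb C}\def\bbZ{\mathbb Z}\def\bbQ{\mathbb Q}\def\bbP{\mathbb P}
\def\bbL{\mathbb L}\def\bbD{\mathbb D}\def\bbM{\mathbb M}
\def\cP{\mathcal P}\def\cC{\mathcal C}\def\cK{\mathcal K}\def\cH{\mathcal H}
\def\cU{\mathcal U}\def\cZ{\mathcal Z}\def\cF{\mathcal F}\def\cO{\mathcal O}
\def\cR{\mathcal R}\def\bU{\mathbf U}\def\DHA{\mathcal{DH}^{\rm red}}
\def\sX{\mathsf X}\def\sY{\mathsf Y}\def\sN{\mathsf N}\def\sH{\mathsf H}
\def\sJ{\mathsf J}\def\sW{\mathsf W}\def\ue{{\underline e}}
\def\tg{\tilde{\mathfrak g}}\def\tn{\tilde{\mathfrak n}}
\def\tH{\tilde{\mathfrak h}}\def\fa{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
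\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\id}{id}

\begin{document}

\title[Enveloping algebras from two-periodic complexes]{Enveloping algebras arising from two-periodic projective complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional $\bbC$-algebra of arbitrary global dimension. We construct a classical limit of the whole motivic Bridgeland Hall algebra of $A$ and prove a Poincar\'e--Birkhoff--Witt theorem for it. We show that an integral form of the Hall algebra specializes onto the universal enveloping algebra of the Peng--Xiao Lie algebra of the two-periodic homotopy category. This strengthens and corrects a theorem of Fang, Lan and Xiao, which compares Lie algebras in finite global dimension. The Hall commutator differs from the Peng--Xiao bracket by a scalar $2$-cocycle, which can be non-zero already in global dimension two. Using Verdier duality and hyperbolic localization, we prove that it is always the coboundary of a canonical constructible function.
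\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Background}\

Ringel's Hall algebra \cite{Ringel} gives one half of a quantum group, and two-periodic categories supply the other half. Peng and Xiao \cite{PX} attached a Lie algebra to a two-periodic triangulated category, and Xiao, Xu and Zhang \cite{XXZ} gave a version over $\bbC$. Bridgeland \cite{Br13} obtained whole quantum groups from Hall algebras of two-periodic projective complexes.

Fang, Lan and Xiao \cite{FLX} compared the two constructions for an algebra $A$ of finite global dimension. They introduced a motivic form $\DHA$ of Bridgeland's algebra. Their main theorem states that, in its classical limit, the characteristic functions of indecomposable radical complexes and the Cartan elements span a Lie algebra isomorphic to the Peng--Xiao Lie algebra $\tg$. Following this approach, Feng and Xu \cite{FX} gave a realization of the enveloping algebras of Borcherds--Bozec algebras from nilpotent quiver representations, which form a hereditary category. Over a finite field, Chen, Ding and Xu \cite{CDX} recently constructed a Hall algebra with an ordered monomial basis for every idempotent-complete Hom-finite triangulated category.

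For module categories, the Hall algebra of constructible functions contains the enveloping algebra of the Lie algebra of indecomposables, see \cite{Riedtmann,J07}. We prove the corresponding statement for $\DHA$ and $\tg$, with no hypothesis on $A$. To our knowledge, the classical limit of $\DHA$ has not been determined as an associative algebra for non-hereditary $A$.

Two points in \cite{FLX} have to be changed on the way. First, the integral form in \cite[Definition 6.1]{FLX} contains the inverse of the deformation parameter, so its reduction is zero (Subsection \ref{collapse}). Second, after the form is repaired, the subspace considered in \cite[Theorem 1.1]{FLX} need not be closed under commutators (Subsection \ref{auslander}). Both phenomena are caused by complexes $W\oplus W^*$, where $*$ is the shift. The comparison of structure constants with indecomposable middle term in \cite{FLX} is not affected, and we use it.

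\subsection{Main result}\

Put $v=-t$, where $t$ is the variable of the Poincar\'e polynomial, and
$$q=v^2,\qquad \hbar=q-1,\qquad R=\bbC[v]_{(v-1)}.$$
Let $\sX$ be the set of isomorphism classes of radical two-periodic projective complexes, and let $\sX_1\subset\sX$ consist of the indecomposable ones. Let $\Gamma$ be the Grothendieck group of projective $A$-modules. The algebra $\DHA$ is spanned over $\bbC(v)$ by elements $[S]*b_\alpha$, where $S\to\sX$ is a family parametrized by a variety and $\alpha\in\Gamma$. The Peng--Xiao Lie algebra is $\tg=\tn\oplus\tH$, where $\tn=\CF(\sX_1)$ is the space of constructible functions and $\tH=\bbC\otimes\Gamma$. Integrals are taken with respect to the Euler characteristic.

\subsubsection{}
We define an $R$-subalgebra $\cU$ which spans $\DHA$ over $\bbC(v)$. Its classical limit $\bU$ is obtained by setting $v=1$ and identifying families which define the same constructible function (Definition \ref{limit}).

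\begin{theorem}\label{thmA}
The algebra $\bU$ has an exhaustive filtration $\bbC=\bU_0\subset\bU_1\subset\cdots$ and an isomorphism of graded algebras
$$\operatorname{gr}\bU\cong\CF(\sX)\otimes\Sym(\tH).$$
Here $\CF(\sX)$ is graded by the number of indecomposable summands, and its product is induced by direct sum.
\end{theorem}

\subsubsection{}
It turns out that $\bU_1$ is a central extension of $\tg$ by $\bbC$. To split it, we construct a function $\lambda$ on complexes. Let $V$ be the variety of differentials on a graded projective module, and let $V^\circ$ be the open set of contractible ones. Choose a proper map $\rho:\tilde V\to V$ from a smooth variety which contains $V^\circ$ as the complement of a simple normal crossing divisor $D=\rho^{-1}(V\setminus V^\circ)$. Put
\begin{equation}\label{lambda}
\lambda(Z)=\chi\big(\rho^{-1}(Z)\cap D_{\rm smooth}\big),\qquad Z\in V.
\end{equation}
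Let $\omega(Z)=1$ if $Z$ is homotopy equivalent to $W\oplus W^*$ for some $W\in\sX_1$, and $\omega(Z)=0$ otherwise. Write $Z_\xi$ for the middle term of an extension $\xi$.

\begin{theorem}\label{thmB}
The number $\lambda(Z)$ depends only on the homotopy equivalence class of $Z$. For non-contractible complexes $X,Y$, we have
\begin{align}
\lambda(X\oplus Y)&=2\,\omega(X\oplus Y),\label{id1}\\
\int_{\xi\in\bbP\Ext^1(X,Y)}\lambda(Z_\xi)&=\int_{\eta\in\bbP\Ext^1(Y,X)}\lambda(Z_\eta).\label{id2}
\end{align}
\end{theorem}

\subsubsection{}
For a family $x:S\to\sX\setminus\{0\}$ with $x_*1=f$, let $u(f)\in\bU$ be the image of $[S]/\hbar$, and extend $u$ linearly. On characteristic functions of indecomposables, this gives the images of the stack functions used in \cite{FLX} (Lemma \ref{delta}). Let $h_\alpha\in\bU$ be the image of $(b_\alpha-1)/(v-1)$. Our main theorem is the following.

\begin{theorem}\label{thmC}
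Let $A$ be any finite-dimensional $\bbC$-algebra.

(a) The linear map
$$\psi:\tg\to\bU,\qquad \psi(f)=u(f)+\frac12\int f\lambda,\qquad \psi(1\otimes\alpha)=h_\alpha,$$
extends to an injective algebra homomorphism $U(\tg)\to\bU$, and $\bU_1=\bbC\oplus\psi(\tg)$.

(b) Let $\cU'\subset\DHA$ be the $R$-subalgebra generated by all $[S]/\hbar$ as above and all $(b_\alpha-1)/(v-1)$. It spans $\DHA$ over $\bbC(v)$. There is a surjective homomorphism $\cU'\to U(\tg)$ with
$$v\mapsto1,\qquad \frac{[S]}{\hbar}\mapsto f|_{\sX_1}-\frac12\int f\lambda,\qquad \frac{b_\alpha-1}{v-1}\mapsto1\otimes\alpha .$$

(c) The map in (a) is bijective if and only if every graded projective module carries finitely many differentials up to isomorphism. In that case $\cU/\hbar\,\cU\cong U(\tg)$.
\end{theorem}

The function $\lambda$ vanishes on complexes with non-zero class in $\Gamma$. Hence $\psi=u$ on $\tn$ when no indecomposable has class zero, for instance when $A$ is hereditary. For these algebras the statements of \cite[Theorems 1.1 and 1.3]{FLX} hold in $\bU$ without a correction term.

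Several ideas are borrowed. Dividing an augmentation ideal by $\hbar$ is the construction in the quantum duality principle of Drinfeld and Gavarini \cite{Ga}. We apply it to the analogue of Bridgeland's regular elements \cite{Br12}. Our use of idempotents is close to Joyce's virtual indecomposables \cite{J07} and to the work of Behrend and Ronagh \cite{BR}. The identities \eqref{id1} and \eqref{id2} play a role like that of the Behrend function identities of Joyce and Song \cite{JS}, and their proof rests on Braden's theorem \cite{Braden}. This proof needs the varieties of differentials, and we make no claim about abstract two-periodic triangulated categories.

\subsection{Assumption}\

The algebra $A$ is finite-dimensional over $\bbC$, and $\cP$ is the category of finitely generated projective right $A$-modules. Varieties are reduced and of finite type over $\bbC$. Stratifications are finite.

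\section{Two-periodic projective complexes and the bracket on $\tg$}

\subsection{The categories $\cC_2(\cP)$ and $\cK_2(\cP)$}\

Let $\cC_2(\cP)$ be the category of complexes $X=(X^1,X^0,d^1,d^0)$ with $X^j\in\cP$ and $d^j:X^j\to X^{j+1}$ for $j\in\bbZ/2$. Let $\cK_2(\cP)$ be its homotopy category. We write $\cong$ for isomorphism and $\simeq$ for homotopy equivalence. Unless a subscript indicates otherwise, morphisms of complexes are taken in $\cC_2(\cP)$.

A complex is \emph{radical} if its differentials have image in the radical. Put $K_P=(P,P,1,0)$. Splitting off invertible matrix entries of the differentials gives
\begin{equation}\label{decomp}
X\cong X_r\oplus K_P\oplus K_Q^*
\end{equation}
with $X_r$ radical. The summands are unique by Krull--Schmidt. A null-homotopic endomorphism of a radical complex is nilpotent. So $X$ is contractible exactly when $X_r=0$, and a homotopy equivalence between radical complexes is an isomorphism. These facts, see \cite[Section 2.1]{FLX}, do not involve the global dimension.

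On $\Gamma=K_0(\cP)$ put $\langle P,Q\rangle=\dim\Hom_A(P,Q)$ and $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$. Put $\hat X=[X^0]-[X^1]\in\Gamma$.

For $\xi\in E(X,Y):=\Hom(X,Y^*)$, let $Z_\xi$ be the graded module $X\oplus Y$ with differential
$\left(\begin{smallmatrix}d_X&0\\ \xi&d_Y\end{smallmatrix}\right)$.
Its isomorphism class depends only on the class of $\xi$ in $\Ext^1(X,Y)=\Hom_{\cK_2(\cP)}(X,Y^*)$, and is unchanged when $\xi$ is rescaled. The complex $Z_\xi$ is contractible if and only if $\xi$ is a homotopy equivalence.

\subsection{Constructible functions}\

By a \emph{space} we mean a disjoint union of orbit sets $V/G$, where $G$ is an algebraic group acting on a variety $V$. Varieties, discrete sets and products of spaces are spaces. By Rosenlicht's theorem, $V/G$ is a finite union of geometric quotients. Thus we have the vector space $\CF(\sY)$ of constructible functions supported on finitely many pieces of a space $\sY$, with integration, push-forward and Fubini's theorem for the naive Euler characteristic \cite{J06}.

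Let $\ue$ run through the isomorphism classes of pairs $(P^1,P^0)$ in $\cP$. Let $V_\ue$ be the affine variety of differentials on this pair, and $G_\ue=\Aut P^1\times\Aut P^0$. The isomorphism classes of complexes form the space $\sN=\bigsqcup V_\ue/G_\ue$, and the radical ones form the space $\sX$. Put $\sX_+=\sX\setminus\{0\}$. The set $\sX_n$ of radical complexes with exactly $n$ indecomposable summands is constructible in each piece, by Chevalley's theorem.

\subsection{The bracket}\

For $X,Y,Z\in\sX_1$, consider the set of distinguished triangles $Y\to Z\to X\to Y^*$ modulo $\Aut X\times\Aut Y$. Let $F^Z_{XY}$ be its Euler characteristic. Write $\tilde h_\alpha=1\otimes\alpha\in\tH$. The antisymmetric bracket on $\tg=\tn\oplus\tH$ is given by
\begin{equation}\label{bracket}
\begin{aligned}
{}[f,f']&=[f,f']_{\tn}-\int_Xf(X)f'(X^*)\,\tilde h_{\hat X},\\
[f,f']_{\tn}(Z)&=\int_{X,Y}f(X)f'(Y)\,(F^Z_{XY}-F^Z_{YX}),\\
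[\tilde h_\alpha,f](X)&=(\alpha,\hat X)f(X),\qquad [\tilde h_\alpha,\tilde h_\beta]=0.
\end{aligned}
\end{equation}
In finite global dimension, $\Gamma=K_0(\cK_2(\cP))$ by \cite[Proposition 2.11]{Fu}, and this is the Lie algebra of \cite[Section 7]{FLX}. We do not assume the Jacobi identity; it will follow from the proof of Theorem \ref{thmC}. Part (a) below is the comparison made in \cite[Section 8]{FLX}.

\begin{lemma}\label{constants}
(a) For $X,Y,Z\in\sX_1$, we have $F^Z_{XY}=\chi\{\xi\in\bbP\Ext^1(X,Y)\mid Z_\xi\simeq Z\}$.

(b) For non-contractible $X,Y$, the set of homotopy equivalences in $\bbP\Ext^1(X,Y)$ has Euler characteristic $\omega(X\oplus Y)$. The same holds in $\bbP E(X,Y)$.
\end{lemma}

\begin{proof}
(a) Both sets map onto the set of $\Aut X\times\Aut Y$-orbits of classes $\xi$ with $Z_\xi\simeq Z$. The fibres of the first map are $\Aut Z$-orbits, by (TR3). Those of the second are $\Aut X\times\Aut Y$-orbits. In both cases scalars act trivially. So the fibres are homogeneous spaces of unipotent groups, and have Euler characteristic $1$.

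(b) The first set is empty unless $X\simeq Y^*$, and then it is $\Aut_{\cK_2(\cP)}(X)/\bbC^*$. This group is unipotent if $X_r$ is indecomposable, and contains a non-trivial torus otherwise. The second set is an affine bundle over the first.
\end{proof}

\section{Motivic form of Bridgeland's Hall algebra}

\subsection{Families}\

Let $\Upsilon(T)\in\bbZ[v]$ be the virtual Poincar\'e polynomial of a variety $T$. Thus $\Upsilon(\bbC)=q$ and $\Upsilon(T)|_{v=1}=\chi(T)$.

A \emph{family} in a space $\sY=\bigsqcup V/G$ is a map $x:S\to\sY$ from the points of a variety which, on each stratum of some stratification, lifts to a morphism into one of the $V$. Let $\bbM(\sY)$ be the $\bbC(v)$-vector space generated by the isomorphism classes $[S]=[S\to\sY]$ of families, with relations
$$[S]=[S']+[S\setminus S']\quad(S'\subset S\text{ closed}),\qquad [T\times S\to S\to\sY]=\Upsilon(T)[S].$$
Let $M(\sY)\subset\bbM(\sY)$ be the $R$-span of the families. It has no $\hbar$-torsion.

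\begin{lemma}\label{basic}
(a) There is a surjective map $\chi:M(\sY)\to\CF(\sY)$ which sends $r[S\xrightarrow{x}\sY]$ to $r(1)\,x_*1$.

(b) Suppose that a torus $T$ of rank $l$ acts on $S$ with finite stabilizers, and that $x:S\to\sY$ is constant on orbits. Then $[S]\in\hbar^lM(\sY)$.
\end{lemma}

\begin{proof}
(a) For $Y\in\sY$, the rule $[S]\mapsto\Upsilon(x^{-1}(Y))$ respects the relations. Hence $\chi$ is well defined. An irreducible subvariety of a geometric quotient has a dense open subset with a finite \'etale cover by a subvariety of $V$. Surjectivity follows by induction on the dimension of the support.

(b) The variety $S$ has an invariant stratification by pieces $S'\times T/T'$ with $T'$ finite, and $\Upsilon(T/T')=\hbar^l$.
\end{proof}

Put $M^0(\sY)=\ker\chi$, and call its elements \emph{null}.

\subsection{Correspondences}\

We need operations which can be applied to one factor of a family in a product. A \emph{correspondence} $k:\sY\to\sY'$ assigns to every family $x:B\to\sY$ an element $k(x)\in M(B\times\sY')$, compatibly with pull-back along morphisms $B'\to B$. For every space $\sW$, it induces an $R$-linear map
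$$M(\sW\times\sY)\to M(\sW\times\sY'),\qquad [S\xrightarrow{(w,x)}\sW\times\sY]\mapsto(w\times\id)_*k(x).$$
Indeed, compatibility with pull-back shows that both relations are respected.

Taking $\sW=B$ defines composition of correspondences. Fibre product over $B$ defines $k\otimes k'$ on a product of spaces. We obtain an $R$-linear symmetric monoidal category. We usually describe a correspondence by its value at a point, when the same construction makes sense over a base.

Write $k\equiv k'$ if every value of $k-k'$ is divisible by $\hbar$. Then $(k-k')/\hbar$ is again a correspondence, as there is no torsion. Pull-back to points and Fubini's theorem give
\begin{equation}\label{null}
\chi(ky)=\int_{Y\in\sY}\chi(y)(Y)\,\chi(k(Y)),\qquad y\in M(\sY).
\end{equation}
In particular, \emph{correspondences send null elements to null elements}.

\subsection{The Hall product}\

Put $\kappa(X,Y)=\langle X^0,Y^0\rangle+\langle X^1,Y^1\rangle$ and $a(X,Y)=\kappa(X,Y)-2\dim\Hom(X,Y)$. The product on $\bbM(\sN)$ is induced by the correspondence
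\begin{equation}\label{product}
\begin{aligned}
{}[X]*[Y]&=v^{-\kappa(X,Y)}\,[E(X,Y)\to\sN]\\
&=v^{a(X,Y)}\big([X\oplus Y]+\hbar\,[\bbP\Ext^1(X,Y)\to\sN]\big),
\end{aligned}
\end{equation}
where both maps are $\xi\mapsto Z_\xi$. The lines agree because the null-homotopic maps in $E(X,Y)$ form a space of dimension $\kappa(X,Y)-\dim\Hom(X,Y)$.

Over a base, these vector spaces form vector bundles on strata. For the same reason, two pointwise isomorphic lifts of a family are isomorphic on strata, so the choice of lifts does not matter. The correspondence is associative: both triple products are given by block triangular differentials with three prescribed diagonal blocks.

This is the twisted motivic Hall algebra of \cite[Section 4]{FLX}. A stack $[S/\mathrm{GL}_n]$ over the moduli stack corresponds to $[S]/\Upsilon(\mathrm{GL}_n)$, as in \cite[Lemma 3.9]{Br12}, and \eqref{product} is the motivic Riedtmann formula. Note that $[X]$ is the class of a point. The characteristic stack function of an invariant constructible set $\cO\subset V_\ue$ is $\delta_\cO=[\cO]/\Upsilon(G_\ue)$.

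\begin{lemma}\label{delta}
If $\cO$ consists of indecomposable radical complexes, then $\hbar\delta_\cO\in M(\sX_+)$ and $\chi(\hbar\delta_\cO)=1_\cO$.
\end{lemma}

\begin{proof}
Let $T\subset G_\ue$ be a maximal torus, of rank $l$. Then $\Upsilon(G_\ue)\in\hbar^lR^\times$, and $T/\bbC^*$ acts freely on $\cO$. Lemma \ref{basic}(b) gives the first claim. The value of $\chi(\hbar\delta_\cO)$ at $X\in\cO$ is that of $\hbar/\Upsilon(\Aut X)$ at $v=1$, which is $1$.
\end{proof}

Since $\Hom(K_P,X)=\Hom_A(P,X^1)$ and $\Hom(X,K_P)=\Hom_A(X^0,P)$, we have
$$[K_P]*[X]=v^{\langle P,\hat X\rangle}[X\oplus K_P],\qquad [X]*[K_P]=v^{-\langle\hat X,P\rangle}[X\oplus K_P].$$
For $K_P^*$ the exponents change sign. The reduced algebra $\DHA$ is obtained by setting the central elements $[K_P]*[K_P^*]$ equal to $1$. The elements $b_{[P]-[Q]}=[K_P\oplus K_Q^*]$ satisfy
\begin{equation}\label{torus}
b_\alpha*b_\beta=b_{\alpha+\beta},\qquad b_\alpha*[X]=v^{(\alpha,\hat X)}[X]*b_\alpha .
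\end{equation}
The decomposition \eqref{decomp} can be carried out on the strata of a family. Hence
$$\DHA=\bbM(\sH),\qquad \sH=\sX\times\Gamma,$$
where $(X,\alpha)$ stands for $[X]*b_\alpha$. All of this holds over any base, so the product is an associative correspondence $m:\sH\times\sH\to\sH$. In particular, $\cH=M(\sH)$ is an $R$-algebra.

\section{Classical limit and the PBW theorem}

\subsection{The augmentation ideal}\

Let $s:\sH\times\sH\to\sH$ be given by direct sum and addition in $\Gamma$, and let $\tau$ exchange the two factors. Define $\varepsilon:\sH\to\mathrm{pt}$ by $\varepsilon(X,\alpha)=1$ if $X=0$, and $\varepsilon(X,\alpha)=0$ otherwise. Let $\sJ$ be a second copy of $\sH$, with the correspondence $\iota:\sJ\to\sH$ given by
$$\iota(X,\alpha)=[X]*b_\alpha\ \ (X\ne0),\qquad \iota(0,\alpha)=b_\alpha-1\ \ (\alpha\ne0),\qquad \iota(0,0)=\hbar .$$
A correspondence $k$ into $\sH$ factors through $\iota$ if and only if $\varepsilon k\equiv0$. We regard $\sX_+=\sX_+\times\{0\}$ as a subspace of $\sJ$.

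\begin{lemma}\label{ideal}
(a) We have $m\equiv s$.

(b) The correspondences $m(\iota\otimes\id)$ and $m(\id\otimes\iota)$ factor through $\iota$.

(c) The correspondence $(m-m\tau)/\hbar$ factors through $\iota$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{product} and \eqref{torus}. It gives $\varepsilon m\equiv\varepsilon\otimes\varepsilon$, hence (b).

For radical $X,Y$, the complex $Z_\xi$ is contractible exactly when $\xi$ lies in the variety $\Iso(X,Y^*)$ of isomorphisms. Inversion and shift identify this variety with $\Iso(Y,X^*)$, also over a base. When it is non-empty, $\kappa(X,Y)=\kappa(Y,X)$. Thus the value of $\varepsilon(m-m\tau)$ at $((X,\alpha),(Y,\beta))$ is
$$\big(v^{(\alpha,\hat Y)}-v^{(\beta,\hat X)}\big)\,v^{-\kappa(X,Y)}\,[\Iso(X,Y^*)].$$
This is zero where $X=Y=0$. Elsewhere the first factor is divisible by $\hbar$, and so is the last by Lemma \ref{basic}(b). This proves (c).
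\end{proof}

For $d\ge1$, let $m_d:\sJ^d\to\sH$ be $\iota^{\otimes d}$ followed by the $d$-fold Hall product. Put
$$I_0=\cH,\quad I_d=m_dM(\sJ^d),\qquad N_0=I_1,\quad N_d=I_{d+1}+m_dM^0(\sJ^d).$$
We have $\hbar\in I_1$, $\cH/I_1=\bbC$ and $M^0(\sH)\subset N_0$. Lemma \ref{ideal}(b) and \eqref{null} give
$$I_{d+1}\subset N_d\subset I_d,\qquad I_d*I_{d'}\subset I_{d+d'},\qquad I_d*N_{d'}+N_{d'}*I_d\subset N_{d+d'}.$$

\begin{definition}\label{limit}
The integral form is $\cU=\bigcup_d\hbar^{-d}I_d\subset\DHA$. Its classical limit is $\bU=\cU/\cZ$, where $\cZ=\bigcup_d\hbar^{-d}N_d$. We write $\bU_d$ for the image of $\hbar^{-d}I_d$.
\end{definition}

Both unions are increasing. The ideal $\cZ$ is spanned by $\hbar\,\cU$ and the elements $\hbar^{-d}m_d(y)$ with $\chi(y)=0$. It is not evident from the definition that $\bU\ne0$.

\subsection{Idempotents}\

The summands of a family can be permuted by monodromy, so we cannot simply decompose a family into indecomposable ones. Instead, define a correspondence $\Delta:\sX\to\sX\times\sX$ by
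$$\Delta(X)=\big[\{e\in\End(X)\mid e^2=e\}\to\sX\times\sX\big],\qquad e\mapsto(\operatorname{Im}e,\operatorname{Ker}e).$$
This is a family, because on strata $e$ can be conjugated to a coordinate projection. The iterates $\Delta_n:\sX\to\sX^n$ parametrize decompositions into $n$ summands. So $\Delta$ is coassociative and cocommutative, with counit $\varepsilon|_\sX$.

The group $\bbC^*$ acts on the idempotents of $X\oplus Y$ by conjugation with $\operatorname{diag}(1,z)$. Its fixed points are the pairs of idempotents of $X$ and of $Y$. By Lemma \ref{basic}(b), the complement contributes a multiple of $\hbar$. Hence $(\sX,s,\Delta)$ is a commutative and cocommutative bialgebra in the category of correspondences modulo $\hbar$.

We now use the Eulerian idempotent, see \cite{Patras}. For the convolution product $k\star k'=s(k\otimes k')\Delta$, put $\pi=\log_\star(\id)$. The series is finite on each family, and $\pi$ takes values in $\sX_+$. Let $s_n$ be the $n$-fold direct sum, and put
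$$p_n=\frac1{n!}\,\pi^{\otimes n}\Delta_n,\qquad \sigma_n=\frac1{n!}\sum_{w\in\mathfrak S_n}w\,\pi^{\otimes n}\qquad(n\ge0).$$
Here $p_0$ is the counit and $s_0$ is the unit. We also let $m_0$ be the unit.

\begin{lemma}\label{euler}
(a) We have $\id=\sum_ns_np_n$.

(b) We have $p_ls_n\sigma_n\equiv\delta_{ln}\sigma_n$.

(c) For $y\in M(\sX_+^n)$, the function $\chi(\sigma_ny)$ is the symmetrization of the restriction of $\chi(y)$ to $\sX_1^n$.
\end{lemma}

\begin{proof}
Part (a) says that $\id=\exp_\star(\pi)$.

For (b), work modulo $\hbar$. We have $s=(\id\otimes\varepsilon)\star(\varepsilon\otimes\id)$, and the two factors commute. Precomposition with the coalgebra map $s$ preserves convolution. Taking logarithms gives $\pi s\equiv\pi\otimes\varepsilon+\varepsilon\otimes\pi$, so $\pi s\equiv0$ on $\sX_+^2$. Dually, $\Delta\pi\equiv\pi\otimes s_0+s_0\otimes\pi$, and therefore $\pi^2\equiv\pi$.

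It follows that $\Delta_ls_n\pi^{\otimes n}$ is the sum over all ways of distributing the $n$ factors among $l$ places. The map $\pi^{\otimes l}$ kills each term in which some place is empty or contains two factors. The remaining terms are the permutations, and this proves (b).

We have $\pi(X)=[X]$ for indecomposable $X$, and we have just seen that $\pi(X)\equiv0$ for decomposable $X$. So (c) follows from \eqref{null}.
\end{proof}

\subsection{The PBW theorem}\

Let $\fa\subset\bbC[\Gamma]$ be the ideal generated by the $b_\alpha-1$. Put $\fa^j=\bbC[\Gamma]$ for $j\le0$, and
$$L_d=\sum_{n\ge0}m_n\big(\sigma_nM(\sX_+^n)\big)*\fa^{d-n}\ \subset\ I_d.$$

\begin{proposition}\label{flat}
For $d\ge1$, we have $I_d=L_d+\hbar I_{d-1}$ and $N_d\cap\hbar\cH=\hbar N_{d-1}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Call a correspondence $\sJ^d\to\sH$ \emph{negligible} if it equals $\hbar\,m_{d-1}k$ for some $k:\sJ^d\to\sJ^{d-1}$. For $d=1$ we only require divisibility by $\hbar$. A negligible correspondence maps $M(\sJ^d)$ into $\hbar I_{d-1}$. By \eqref{null}, it maps $M^0(\sJ^d)$ into $\hbar N_{d-1}$.

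By Lemma \ref{ideal}(b), $\hbar$ times a product with at least $d-1$ factors from $\sJ$ is negligible. Now consider a product with at least $d$ factors from $\sJ$, and possibly others from $\sH$. Changing one factor modulo $\hbar$ changes it by a negligible term. By Lemma \ref{ideal}(c), so does exchanging two adjacent factors.

Define $\iota':\sJ\to\sH$ by
$$\iota'(X,\alpha)=\sum_{n\ge1}m_np_n(X)*b_\alpha\quad(X\ne0),\qquad \iota'(0,\alpha)=b_\alpha-1 .$$
Then $\iota'\equiv\iota$ by Lemmas \ref{ideal}(a) and \ref{euler}(a). In particular, $\iota'$ factors through $\iota$. In $m_d$, replace each $\iota$ by $\iota'$ and expand. Each resulting product consists of $n$ values of $\pi$, of $j$ elements of $\fa$, and of some elements $b_\alpha$, where $n+j\ge d$. Move the elements of $\bbC[\Gamma]$ to the right, and average over the orders of the other $n$ factors.

This writes $m_d$ as the sum of a negligible correspondence and one which maps $M(\sJ^d)$ into $L_d$. Therefore
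$$I_d=L_d+\hbar I_{d-1},\qquad m_dM^0(\sJ^d)\subset L_d+\hbar N_{d-1}.$$
Since also $I_{d+1}=L_{d+1}+\hbar I_d\subset L_d+\hbar N_{d-1}$, we get $N_d\subset L_d+\hbar N_{d-1}$.

\textbf{Step 2.} Let $y\in L_d\cap\hbar\cH$. Write
\begin{equation}\label{normal}
y=\sum_{n,j}m_n(y_{nj})*a_{nj},\qquad y_{nj}\in\sigma_nM(\sX_+^n),\quad a_{nj}\in\fa^{d-n},
\end{equation}
with the $a_{nj}$ linearly independent over $\bbC$ for each $n$. We have $\cH=M(\sX)\otimes_\bbC\bbC[\Gamma]$. Apply $p_n\otimes\id$ and reduce modulo $\hbar$. Lemmas \ref{ideal}(a) and \ref{euler}(b) give $\sum_jy_{nj}\otimes a_{nj}\equiv0$. So each $y_{nj}$ lies in $\hbar M(\sX_+^n)$, and $y\in\hbar I_d\subset\hbar N_{d-1}$.

The two steps give $N_d\cap\hbar\cH\subset\hbar N_{d-1}$. The opposite inclusion holds because $\hbar\in I_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{flat}, if $y\in I_d$ and $\hbar^jy\in N_{d+j}$, then $y\in N_d$. Hence $\bU_d\cong I_d/N_d$. In particular $\bU_0=\bbC$, and
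$$\bU_d/\bU_{d-1}\cong I_d/(N_d+\hbar I_{d-1})\qquad(d\ge1).$$
By Lemma \ref{ideal}(a), $\chi:\cH\to\CF(\sX)\otimes\bbC[\Gamma]$ is a ring homomorphism. It maps $I_d$ into $\bigoplus_n\CF(\sX_n)\otimes\fa^{d-n}$, and it maps $N_d+\hbar I_{d-1}$ into $\bigoplus_n\CF(\sX_n)\otimes\fa^{d+1-n}$. We obtain a homomorphism of graded algebras with components
\begin{equation}\label{symbol}
\bU_d/\bU_{d-1}\to\bigoplus_{n=0}^d\CF(\sX_n)\otimes\fa^{d-n}/\fa^{d-n+1}.
\end{equation}

By Krull--Schmidt, push-forward along $s_n$ is a bijection from the symmetric constructible functions on $\sX_1^n$ to $\CF(\sX_n)$. So \eqref{symbol} is surjective, by Lemma \ref{basic}(a).

By Proposition \ref{flat}, an element on the left has a representative \eqref{normal} with $n\le d$, in which the $a_{nj}$ lift a basis of $\fa^{d-n}/\fa^{d-n+1}$. Suppose that its image vanishes. Each $\chi(y_{nj})$ is a symmetric function on $\sX_1^n$ by Lemma \ref{euler}(c), so it is zero. Hence the representative lies in $\sum_nN_n*I_{d-n}\subset N_d$, and \eqref{symbol} is injective.

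Finally, identify $\bigoplus_j\fa^j/\fa^{j+1}$ with $\Sym(\tH)$ by $b_\alpha-1\mapsto\frac12\tilde h_\alpha$.
\end{proof}

\section{The commutator in the classical limit}

For $f\in\CF(\sX_+)$, choose $y\in M(\sX_+)$ with $\chi(y)=f$, and let $u(f)\in\bU_1$ be the image of $y/\hbar$. It is independent of $y$. Each $b_\alpha$ has image $1$ in $\bU$. So \eqref{torus} gives
\begin{equation}\label{cartan}
h_{\alpha+\beta}=h_\alpha+h_\beta,\qquad[h_\alpha,h_\beta]=0,\qquad[h_\alpha,u(f)]=u([\tilde h_\alpha,f])\quad(f\in\tn).
\end{equation}
Extend $u$ to $\tH$ by $u(\tilde h_\alpha)=h_\alpha$. The map $\tg\xrightarrow{u}\bU_1/\bU_0\cong\tg$ given by \eqref{symbol} is the identity. Thus $u$ is injective on $\tg$, and
\begin{equation}\label{U1}
\bU_1=\bbC\oplus u(\tg).
\end{equation}

\begin{lemma}\label{decomposable}
If $f$ is supported on decomposable complexes, then $u(f)=-\int f\omega$.
\end{lemma}

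\begin{proof}
Write $f=s_*\phi$ with $\phi\in\CF(\sX_+^2)$, and choose $y$ with $\chi(y)=\phi$. By \eqref{product}, $m(y)=y'+\hbar y''$. Here $y'\in M(\sX_+)$ satisfies $\chi(y')=f$, and $y''\in\cH$ is the contribution of the projective spaces. By Lemma \ref{constants}(b), the image of $y''$ in $\bU_0=\bbC$ is
$$\varepsilon(y'')|_{v=1}=\int\phi(X,Y)\,\omega(X\oplus Y)=\int f\omega .$$
Since $m(y)\in I_2\subset N_1$, the image of $m(y)/\hbar$ in $\bU$ is zero.
\end{proof}

\begin{proposition}\label{commutator}
For $f,f'\in\tn$, we have $[u(f),u(f')]=u([f,f'])-c(f,f')$, where
$$c(f,f')=\int_{X,Y}f(X)f'(Y)\Big(\int_{\bbP\Ext^1(X,Y)}\omega(Z_\xi)-\int_{\bbP\Ext^1(Y,X)}\omega(Z_\eta)\Big).$$
\end{proposition}

\begin{proof}
We may assume that $f,f'$ come from families $S,S'$ of indecomposables $X,Y$ with fixed underlying graded modules. We divide $\hbar^{-2}([S]*[S']-[S']*[S])$ into three parts according to \eqref{product}.

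\emph{Split extensions.} They contribute the family $X\oplus Y$ with coefficient $\hbar^{-2}(v^{a(X,Y)}-v^{a(Y,X)})\in\hbar^{-1}R$. This coefficient is zero where $Y\cong X^*$. Elsewhere $\omega(X\oplus Y)=0$. By Lemma \ref{decomposable}, this part has image zero.

\emph{Contractible middle terms.} If $\xi:X\to Y^*$ is an isomorphism, the ranks of the differentials modulo the radical show that $Z_\xi\cong K_{X^1}\oplus K^*_{X^0}$. So $[Z_\xi]=b_{-\hat X}$. As in the proof of Lemma \ref{ideal}(c), the two products have the same coefficient, and this part equals
$$\hbar^{-1}r\,(b_{-\hat X}-b_{\hat X})$$
for some $r\in R$. By Lemma \ref{constants}(b), $r(1)=\int f(X)f'(X^*)$. Its image is $-r(1)h_{\hat X}$.

\emph{The remaining extensions.} In $\cH$ we have $[Z_\xi]=v^j[(Z_\xi)_r]*b_\alpha$, with $j,\alpha$ constant on strata. So this part has image $u(\phi)$, where
$$\phi(Z)=\int_{X,Y}f(X)f'(Y)\big(\chi\{\xi\mid Z_\xi\simeq Z\}-\chi\{\eta\mid Z_\eta\simeq Z\}\big)$$
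for $Z\in\sX_+$, and $\xi,\eta$ range over the two projective spaces. By Lemma \ref{constants}(a), $\phi|_{\sX_1}=[f,f']_{\tn}$. By Lemma \ref{decomposable}, the rest of $\phi$ contributes $-c(f,f')$.
\end{proof}

\section{Verdier duality and the function $\lambda$}

\subsection{Duality}\

We use Saito's mixed Hodge modules and their derived functors \cite{Saito}. For a variety $V$, write $[S]=[g_!\bbQ_S]$ for the class of a morphism $g:S\to V$ in their Grothendieck group. Put $\bbL=[\bbQ(-1)]$, and let $\cR(V)$ be the $\bbZ[\bbL^{\pm1}]$-span of the classes $[S]$. These groups are stable under inverse image and under direct image with compact support.

For $z\in V$, the weight polynomial of the stalk
$$\Upsilon_z(\cF)=\sum_{i,l}(-1)^i\dim\operatorname{gr}^W_lH^i(\cF_z)\,v^l$$
is additive. It satisfies $\Upsilon_z(\bbL^j[S])=q^j\Upsilon(g^{-1}(z))$.

By compactification and resolution of singularities, $\cR(V)$ is spanned by the classes of smooth connected $S$ which are proper over $V$. For these, Verdier duality gives $\bbD(\bbL^j[S])=\bbL^{-j-\dim S}[S]$; compare \cite{Bittner}. Hence $\bbD$ preserves $\cR(V)$, commutes with external products, and satisfies
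\begin{equation}\label{dual}
\Upsilon_z(\bbD\theta)=\Upsilon_z(\theta)+O(\hbar),\qquad\theta\in\cR(V).
\end{equation}
Here $O(\hbar^j)$ denotes an element of $\hbar^jR$.

\subsection{The function $\lambda$}\

Let $V=V_\ue$ be the variety of differentials on $(P^1,P^0)$, and let $j:V^\circ\to V$ be the inclusion of the contractible ones. The set $V^\circ$ is empty unless $P^1\cong P^0$.

Suppose that $P^1\cong P^0$. On each isotypic component of the top, the ranks of $d^1$ and $d^0$ add up to at most the multiplicity in $P^0$. Equality holds on all components exactly for contractible complexes, and then the ranks determine the orbit. By semicontinuity of rank, each orbit in $V^\circ$ is open in $V$. A contractible complex has an endomorphism algebra of dimension $n=\langle P^0,P^0\rangle$, and $\dim G_\ue=2n$. So $V^\circ$ is smooth of pure dimension $n$.

Put $\cF=j_*\bbQ_{V^\circ}$, so that $[\cF]=\bbL^n\bbD[V^\circ]$. Take $\rho:\tilde V\to V$ as in \eqref{lambda}, for example a log resolution of the closure of $V^\circ$. For a set $J$ of components of $D$, let $D_J$ be their intersection. Let $D_J^\circ\subset D_J$ consist of the points on no other component. Dualizing $[V^\circ]=\sum_J(-1)^{|J|}[D_J]$ gives
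\begin{equation}\label{theta}
[\cF]=\sum_J(-\bbL)^{|J|}[D_J]=\sum_J(1-\bbL)^{|J|}[D_J^\circ]=[V^\circ]-(\bbL-1)\Theta,
\end{equation}
where $\Theta\in\cR(V)$ satisfies $\Upsilon_Z(\Theta)|_{v=1}=\lambda(Z)$. Therefore
\begin{equation}\label{w}
w(Z):=\Upsilon_Z(\cF)=1_{V^\circ}(Z)-\hbar\lambda(Z)+O(\hbar^2).
\end{equation}
By \eqref{lambda}, $\lambda$ is constructible and vanishes on $V^\circ$. By \eqref{w}, it is independent of $\rho$ and invariant under $G_\ue$, and $\lambda(Z^*)=\lambda(Z)$. If $V^\circ$ is empty, then $w=\lambda=0$.

\subsection{Hyperbolic localization}\

Let $\bbC^*$ act linearly on a vector space, and let $V$ be an invariant closed subvariety. Let $V^0$ be its fixed locus, and let $V^\pm$ be its attracting and repelling loci. Write $i_\pm:V^\pm\to V$ for the inclusions and $p_\pm:V^\pm\to V^0$ for the limit maps. Braden's theorem gives
$$p_{\pm!}\,i_\pm^*\cF\cong p_{\mp*}\,i_\mp^!\cF$$
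for every complex of mixed Hodge modules $\cF$ whose inverse images under the action and the projection $\bbC^*\times V\to V$ are isomorphic. See \cite[Theorem 1 and formula (1)]{Braden}, applied on the ambient vector space. The lift to mixed Hodge modules is in the proof of Theorem 2 there.

Let $V',V''$ be the varieties of differentials on two graded projective modules, and let $V$ be that of their direct sum. Let $\bbC^*$ act on $V$ by conjugation with $\operatorname{diag}(1,z)$. Then $V^0=V'\times V''$. The fibres of $p_+$ and $p_-$ over $(X,Y)$ are $E(X,Y)$ and $E(Y,X)$.

The complex $\cF=j_*\bbQ_{V^\circ}$ satisfies the hypothesis, by smooth base change. Put $\theta_\pm=[V^\circ\cap V^\pm]\in\cR(V^0)$. Since $\cF$ is dual to $j_!\bbQ_{V^\circ}$ up to shift and twist, we get
\begin{equation}\label{braden}
r_\pm:=\Upsilon_{(X,Y)}(p_{\pm!}i_\pm^*\cF)=q^n\,\Upsilon_{(X,Y)}(\bbD\theta_\mp).
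\end{equation}

We can also compute $r_+$ directly, as the weight polynomial of $H_c^*(E(X,Y),\cF)$. The complement of $0$ in $E(X,Y)$ is a disjoint union of sets $\bbC^*\times T$, where the $T$ lift the affine cells of $\bbP E(X,Y)$. On such a set $\cF$ is pulled back from $T$. So \eqref{theta} gives
\begin{equation}\label{direct}
\begin{aligned}
r_+={}&w(X\oplus Y)+\hbar\,\Upsilon\{\xi\in\bbP E(X,Y)\mid Z_\xi\simeq0\}\\
&-\hbar^2\int_{\bbP E(X,Y)}\lambda(Z_\xi)+O(\hbar^3).
\end{aligned}
\end{equation}
Exchanging $X$ and $Y$ gives $r_-$.

\begin{proof}[Proof of Theorem \ref{thmB}]
\textbf{Step 1: terms of order $\hbar$.} Let $X$ be non-contractible and $Y$ arbitrary. Put $\gamma=\omega(X\oplus Y)$ if $Y$ is non-contractible, and $\gamma=0$ otherwise. By \eqref{w}, \eqref{direct} and Lemma \ref{constants}(b),
$$r_+=\hbar\big(\gamma-\lambda(X\oplus Y)\big)+O(\hbar^2).$$

Over $V'^\circ\times V''^\circ$, the variety $V^\circ\cap V^\pm$ is all of $V^\pm$. It is a vector bundle of constant rank there, because $\dim E(C,C')=\langle C^0,C'^0\rangle$ for contractible $C,C'$. Over the complement, $\bbC^*$ acts on it freely. Hence
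$$\theta_-=\bbL^l\,[V'^\circ\times V''^\circ]+(\bbL-1)\theta'$$
for an integer $l$, where $\theta'$ is the class of the projectivized homotopy equivalences over the complement. By Lemma \ref{constants}(b), $\Upsilon_{(X,Y)}(\theta')=\gamma+O(\hbar)$.

Duality replaces $\bbL-1$ by $-\bbL^{-1}(\bbL-1)$. So \eqref{braden} and \eqref{dual} give
$$r_+=q^{l'}w(X)w(Y)-\hbar\gamma+O(\hbar^2)$$
for an integer $l'$. Comparing the two expressions yields
$$\lambda(X\oplus Y)=2\gamma+\lambda(X)\,1_{V''^\circ}(Y).$$
(If $V^\circ$ is empty, all three terms are zero.) For non-contractible $Y$ this is \eqref{id1}. For contractible $Y$ it gives $\lambda(X\oplus Y)=\lambda(X)$, which proves homotopy invariance by \eqref{decomp}.

\textbf{Step 2: terms of order $\hbar^2$.} Let $X,Y$ be non-contractible. If $X\simeq Y^*$, the shift exchanges the two sides of \eqref{id2}, and we are done. Assume that $X\not\simeq Y^*$.

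Stratify $V^0$ so that the null-homotopic maps in the fibres of $p_\pm$ have constant dimensions $n_\pm(S)$ on each stratum $S$. If $S_0=V'^\circ\times V''^\circ$ is non-empty, take it as one stratum.

Over $S$, consider the pairs $(\xi,\eta)$ in the fibres of $p_+$ and $p_-$ such that $\eta^*$ is a homotopy inverse of $\xi$. They form a piecewise trivial affine bundle of rank $n_-(S)$ over $V^\circ\cap V^+$, and one of rank $n_+(S)$ over $V^\circ\cap V^-$. Hence
$$\theta_+|_S=\bbL^{\nu(S)}\,\theta_-|_S,\qquad \nu(S)=n_+(S)-n_-(S).$$
Put $\nu=\nu(S_0)$, or $\nu=0$ if $S_0$ is empty. Then
$$\theta_+-\bbL^\nu\theta_-=\sum_{S\ne S_0}(\bbL^{\nu(S)}-\bbL^\nu)(\bbL-1)\,\theta'|_S=(\bbL-1)^2\zeta,$$
where $\zeta$ is a $\bbZ[\bbL^{\pm1}]$-linear combination of the classes $\theta'|_S$.

Since $X\not\simeq Y^*$, we have $\Upsilon_{(X,Y)}(\zeta)=0$. By \eqref{dual}, $\Upsilon_{(X,Y)}(\bbD\zeta)=O(\hbar)$. So \eqref{braden} gives
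$$r_--q^{-\nu}r_+=O(\hbar^3).$$
By Step 1, $\lambda(X\oplus Y)=0$ and $r_+=O(\hbar^2)$. Therefore $r_--r_+=O(\hbar^3)$. The second term of \eqref{direct} is zero, and the first is symmetric in $X,Y$. We conclude that
$$\int_{\bbP E(X,Y)}\lambda(Z_\xi)=\int_{\bbP E(Y,X)}\lambda(Z_\eta).$$
The null-homotopic $\xi$ contribute nothing, as $\lambda(X\oplus Y)=0$. The others form an affine bundle over $\bbP\Ext^1(X,Y)$. The same holds for $\eta$, and \eqref{id2} follows.
\end{proof}

\section{The enveloping algebra of $\tg$}

\begin{proof}[Proof of Theorem \ref{thmC}]
(a) Let $X,Y\in\sX_1$. Divide $\bbP\Ext^1(X,Y)$ according to whether $(Z_\xi)_r$ is zero, indecomposable or decomposable. Homotopy invariance, Lemma \ref{constants}(a) and \eqref{id1} give
$$\int_{\bbP\Ext^1(X,Y)}\lambda(Z_\xi)=\int_{Z\in\sX_1}F^Z_{XY}\lambda(Z)+2\int_{\bbP\Ext^1(X,Y)}\omega(Z_\xi).$$
Subtract the same equation for $(Y,X)$, use \eqref{id2}, and integrate against $f(X)f'(Y)$. We obtain
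$$c(f,f')=-\frac12\int\lambda\,[f,f']_{\tn}.$$
Proposition \ref{commutator} now gives
$$[\psi(f),\psi(f')]=[u(f),u(f')]=\psi([f,f']).$$
Since $\lambda(X)=0$ whenever $\hat X\ne0$, we have $\int\lambda\,[\tilde h_\alpha,f]=0$. By \eqref{cartan}, $\psi$ therefore preserves all brackets.

By \eqref{U1}, $\psi$ is injective and $\bU_1=\bbC\oplus\psi(\tg)$. In particular, $\tg$ is a Lie algebra, and $\psi$ extends to a filtered homomorphism $U(\tg)\to\bU$. By Theorem \ref{thmA}, its associated graded map is the tensor product of $\id_{\Sym(\tH)}$ with the maps
\begin{equation}\label{sym}
\Sym^n\CF(\sX_1)\to\CF(\sX_1^n)^{\mathfrak S_n}\cong\CF(\sX_n).
\end{equation}
These are injective, because the external product $\CF(\sX_1)^{\otimes n}\to\CF(\sX_1^n)$ is injective. This proves (a).

(b) The algebra $\cU'$ contains every $[S]*b_\alpha$, so it spans $\DHA$. It is the subalgebra of $\cU$ generated by $\hbar^{-1}I_1$. Its image in $\bU$ is thus generated by $\bU_1$, and is $U(\tg)$ by (a). For any $f\in\CF(\sX_+)$, Lemma \ref{decomposable} and \eqref{id1} give
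$$u(f)=\psi(f|_{\sX_1})-\frac12\int f\lambda,$$
which is the stated formula.

(c) Suppose that each $V_\ue$ has finitely many orbits. Then constructible functions have finite support, so \eqref{sym} is bijective. Every family is constant on strata, so $M^0(\sJ^d)=\hbar M(\sJ^d)$. Hence $N_d=I_{d+1}$ and $\cZ=\hbar\,\cU$.

Otherwise, there is an infinite constructible set $\cO\subset\sX_1$. The characteristic function of the diagonal of $\cO^2$ is not a finite sum of external products. So \eqref{sym} is not surjective for $n=2$. A filtered map whose associated graded map is injective but not surjective is itself not surjective.
\end{proof}

\section{Examples}

The following two examples explain the changes made to the construction of \cite{FLX}.

\subsection{The choice of the integral form}\label{collapse}\

Let $P$ be an indecomposable projective module and $X=(0,P,0,0)$. Let $\cO$ be the set of radical complexes $(P,P,0,d^0)$. We have $E(X,X^*)=\End_A(P)$ and $\kappa(X,X^*)=0$. Writing $\delta_X$ for the characteristic stack function of the orbit of $X$, we get from \eqref{product}
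$$\delta_X*\delta_{X^*}=\delta_\cO+\frac{b_{-[P]}}{\Upsilon(\Aut P)},\qquad \Upsilon(\Aut P)\in\hbar R^\times .$$
So any $R$-subalgebra containing $\delta_X$, $\delta_{X^*}$, $\delta_\cO$ and $b_{[P]}$ contains $\hbar^{-1}$, and its reduction modulo $\hbar$ is zero. These four elements are among the generators in \cite[Definition 6.1]{FLX}. Our form $\cU$ contains $\hbar\delta_\cO$ but not $\delta_\cO$, and the image of $\hbar\delta_\cO$ in $\bU$ is $-1$.

For $A=\bbC$, the variety of differentials on $(P,P)$ is $\{d^1d^0=0\}\subset\bbC^2$, and $V^\circ$ is the complement of the origin. Separating the two axes gives $\lambda(X\oplus X^*)=2$, in agreement with \eqref{id1}. In this case $\cU/\hbar\,\cU=U(\mathfrak{sl}_2)$.

\subsection{An algebra of global dimension two}\label{auslander}\

Let $A$ be the Auslander algebra of $\bbC[x]/(x^2)$. Then $\cP$ is equivalent to the category of finite-dimensional $\bbC[x]/(x^2)$-modules. Its indecomposables are $P_1=\bbC$ and $P_2=\bbC[x]/(x^2)$. They are joined by maps $i:P_1\to P_2$ and $p:P_2\to P_1$ with $pi=0$ and $ip=x$. Take
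$$X=(P_2,P_1,p,0),\qquad Y=(P_1,P_2,i,0).$$
These are indecomposable radical complexes.

The space $E(X,Y)$ consists of the pairs $(\xi^1,0)$ with $\xi^1\in\End(P_2)$. Such a pair is null-homotopic when $\xi^1\in\bbC x$. So $\bbP\Ext^1(X,Y)$ is one point, represented by $\xi^1=1$. Cancelling this entry gives
$$Z_\xi\simeq(P_1,P_1,-pi,0)=(P_1,P_1,0,0),$$
and hence $\omega(Z_\xi)=1$.

The space $E(Y,X)=\Ext^1(Y,X)$ consists of the pairs $(\eta^1,\eta^0)=(\mu,\mu'x)$ with $\mu,\mu'\in\bbC$. If $\mu\ne0$, then $Z_\eta\simeq(P_2,P_2,-x/\mu,\mu'x)$, which is indecomposable.

If $\mu=0$ and $\mu'\ne0$, then $Z_\eta$ is radical, with $d^1=i\oplus p$ and $d^0\ne0$. In a non-trivial decomposition, the two summands would have $d^1=i$ and $d^1=p$, by Krull--Schmidt. Since $ip\ne0$, both would have $d^0=0$, which is impossible. So this complex is also indecomposable.

Thus $\omega$ vanishes on $\bbP\Ext^1(Y,X)$, and $c(1_X,1_Y)=1$. By Proposition \ref{commutator},
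$$[u(1_X),u(1_Y)]=u([1_X,1_Y])-1 .$$
By \eqref{U1}, the subspace $u(\tg)$ spanned by characteristic functions of indecomposables and Cartan elements is not a Lie subalgebra of $\bU$. The term $\frac12\int f\lambda$ in Theorem \ref{thmC} therefore cannot be omitted.

\end{document}
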